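\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{thm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ddb}{i\partial\bar\partial}
\begin{document}
\title[Rigidity of families over curves]{On the rigidity of families of projective manifolds over curves}
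\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a surjective morphism $f:X\to Y$ from a complex projective manifold to a smooth curve, with connected fibres of dimension $n\geq 2$. Let $S\subset Y$ be a finite set containing the critical values, and let $f_0:X_0\to Y_0$ be the restriction of $f$ to $Y_0=Y-S$.

If the fibres of $f_0$ are canonically polarized, a deformation of $f_0$ is a smooth family of canonically polarized manifolds over $Y_0\times T_0$, with $T_0$ connected and of finite type, which has $f_0$ among its members. One calls $f_0$ rigid if all members of each deformation are isomorphic over $Y_0$. A simple singularity is a hypersurface singularity of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$, for example an ordinary double point.

\begin{theorem}\label{main1}
Assume that the fibres of $f_0$ are canonically polarized, and that for one point $s\in S$
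\begin{enumerate}
\item[a)] $f^{-1}(s)$ is singular and has only simple singularities,
\item[b)] the dualizing sheaf of $f^{-1}(s)$ is ample.
\end{enumerate}
Then $f_0$ is rigid. For given $Y$, $S$ and Hilbert polynomial there are only finitely many such families $f_0$, up to isomorphism.
\end{theorem}

Nothing is required of the other singular fibres, or of the cohomology of the smooth ones. In particular the finiteness part of the Shafarevich conjecture holds, in all dimensions, for Lefschetz fibrations which have a critical point and a relatively ample canonical sheaf.

For families of curves the conjecture was proved by A. Parshin \cite{Par} and S. Arakelov \cite{Ara}, and it is usually divided into hyperbolicity, boundedness and rigidity. In higher dimensions the first part is due to E. Viehweg and K. Zuo \cite{V-Z1}, after work of L. Migliorini and S. Kov\'acs. The second is due to Kov\'acs and M. Lieblich \cite{K-L}, building on \cite{B-V}. The third is false in general, and the problem has been to find geometric conditions under which it holds.

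Two kinds of criteria are known. The first asks that the $n$-th iterate of the Kodaira Spencer map be non-zero (see \cite{V-Z3}, \cite{Kov}, \cite{LTYZ}). The second, going back to \cite{Fal} and \cite{Pet}, shows that the variation of Hodge structures is rigid, and then needs a local Torelli theorem. In this way Y. Zhang \cite{Zha} treated Lefschetz pencils of Calabi-Yau manifolds, and A. Javanpeykar \cite{Jav} those of complete intersections. Recently R. Sun, C. Yu and K. Zuo \cite{SYZ} obtained the rigidity of Calabi-Yau families with one fibre having certain isolated singularities, including ordinary double points. Theorem \ref{main1} needs no Torelli theorem, and it allows the period map to be constant.

\begin{corollary}\label{cor}
Let $f$ be as in \ref{main1}. If $(Y,S)$ is defined over $\bar\Q$, so is $f_0$. An algebraic family of such fibrations, with $g(Y)=g$, $\#S=m$ and $2g-2+m>0$, in which each $f_0$ occurs finitely often, has dimension at most $3g-3+m$.
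\end{corollary}

Behind \ref{main1} is a principle valid for arbitrary singularities: a deformation with fixed critical values must deform $f$ near the critical locus of each singular fibre. We call a critical point $x$ of $f$ {\it essential} if $f^*f_*\omega_{X/Y}^\nu\to\omega_{X/Y}^\nu$ is surjective at $x$ for some $\nu>0$. This is automatic if $\omega_X$ is relatively semi-ample.

\begin{theorem}\label{main2}
Let $T_0$ be a smooth connected curve and let $\sX\to Y\times T_0$ be a surjective projective morphism, smooth over $Y_0\times T_0$, with $\sX$ smooth over $T_0$. Assume that the general fibre is connected and has a good minimal model. Assume that for one member $f:X\to Y$ and one $s\in S$
\begin{enumerate}
\item[a)] $f^{-1}(s)$ contains an essential critical point,
\item[b)] the deformation of $f$ is analytically trivial near the set of critical points in $f^{-1}(s)$.
\end{enumerate}
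Then, for very general $y\in Y$, the family over $\{y\}\times T_0$ is birationally isotrivial.
\end{theorem}

Fibres of general type have good minimal models by \cite{BCHM}. The examples in \ref{examples} show that ``simple'' in \ref{main1} cannot be weakened to ``isolated'', and that ``essential'' in \ref{main2} cannot be dropped. Our results do not cover families without singular fibres, and they use the smoothness of $X$ along the chosen fibre.

The method also gives an isotriviality criterion over $\P^2$. It is not a consequence of Viehweg hyperbolicity \cite{P-S}, since the complement of a nodal curve of degree at least four is of logarithmic general type.

\begin{theorem}\label{main3}
Let $f:X\to\P^2$ be a surjective morphism from a projective manifold, with connected fibres and not birationally isotrivial. Assume that over the complement of a finite set $\omega_X$ is relatively semi-ample, and that the fibres there have dimension $n\geq2$ and at most simple singularities. Then each component of the discriminant curve $\Delta$ passes through a singular point of $\Delta$ which is not a node.
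\end{theorem}

As in \cite{V-Z1}, we take the root of a pluricanonical form which is positive along $T_0$, and we use the observation made there that the new singular fibres of this covering are harmless. The new step is to apply the Kodaira Spencer map in the direction of $Y$ until the root acquires a pole at $s$. A critical point forces such a pole, and its leading term is killed by the Kodaira Spencer map in the direction of $T_0$. A curvature estimate on $\{y\}\times T_0$, for $y$ tending to $s$, then contradicts the positivity.

We use the description of the construction of \cite{V-Z1} by Hodge modules, due to M. Popa and C. Schnell \cite{P-S}. The leading term is modelled on A. Varchenko's principal part of a period integral \cite{Var}.

\section{Hodge bundles and their norms}

Let $h:Z\to B$ be a projective morphism of manifolds, of relative dimension $n$, with each component of $Z$ dominating $B$. Where $h$ is smooth, $R^nh_*\C$ is a polarizable variation of Hodge structures. Write $E=\bigoplus E^{p,q}$ for its Hodge bundles, $\theta$ for the Higgs field and $|\ |$ for the Hodge norm. By Griffiths' curvature formula \cite{Gri}, a non-vanishing holomorphic section $v$ of $E^{p,q}$ on a curve with coordinate $z$ satisfies
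\begin{equation}\label{curv}
\ddb\log|v|^2\geq-\frac{|\theta(\partial_z)v|^2}{|v|^2}\, i\,dz\wedge d\bar z.
\end{equation}
A section has {\it logarithmic growth} at $z_0$ if its norm is bounded by a power of $-\log|z-z_0|$. Combining the norms of all iterates of $\theta$ is an idea used in \cite{T-Y} and \cite{PTW}. We need it in the following form.

\begin{lemma}\label{subharm}
Let $\{|z|<1/2\}$ be a disk in $B$, and let $\ell=-\log|z|^2$. Let $v\neq0$ be a section of $E^{p,q}$, defined on the complement of a finite set $P\ni0$ in this disk. Assume that all $v_j=\theta(z\partial_z)^jv$ have logarithmic growth at $P$, and put
$$
\psi(v)=\max_{0\leq j\leq n}\log\big(\ell^{2j}|v_j|^2\big).
$$
Then $\psi(v)-(2n+2)\log\ell$ extends to a subharmonic function on the disk.
\end{lemma}

\begin{proof}
Write $\phi_j$ for the $j$-th term in the maximum, and
$$
\omega=-\ddb\log\ell=\frac{i\,dz\wedge d\bar z}{|z|^2\ell^2}.
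$$
Consider a point outside $P$ where $\psi(v)$ is finite, and let $j$ attain the maximum there. Nearby $\ell^2|v_{j+1}|^2\leq2|v_j|^2$; for $j=n$ this holds since $v_{n+1}=0$. So (\ref{curv}) gives $\ddb\phi_j\geq-(2+2j)\omega$. Locally $\psi(v)$ is the maximum of these $\phi_j$, hence our function is subharmonic near the point.

The remaining points $z_0$ are isolated. Near them the function is bounded above by $o(-\log|z-z_0|)$, so it extends.
\end{proof}

\begin{notations}\label{not}
From now on $B=Y\times T$ is a product of smooth projective curves. We fix $0\in Y$, an \'etale coordinate $t$ on a neighborhood $U$ of $0$, vanishing only at $0$, and we write $T_y=\{y\}\times T$ and $\Gamma=\{0\}\times T$.

Given $h$, let $T^\circ\subset T$ be a dense open set with an \'etale coordinate $\tau$, such that $h$ is smooth outside $\Gamma$ in a neighborhood of $\Gamma^\circ=\{0\}\times T^\circ$. On this neighborhood $\sH^0h_+\sO_Z$ underlies a polarizable Hodge module. It is the direct sum of a module $\sM$ with strict support $B$ and a module supported on $\Gamma$. Its lowest Hodge piece $h_*\omega_{Z/B}$ is torsion free, hence lies in $\sM$.

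The sheaf $\gr^F\sM$ extends $E$ across $\Gamma^\circ$, and we again call it $E$. The symbols $\xi$ and $\eta$ of $\partial_t$ and $\partial_\tau$ act on it, extending $\theta(\partial_t)$ and $\theta(\partial_\tau)$. Let $V^\beta E$ be induced by the decreasing $V$-filtration of $\sM$ along $\Gamma$, indexed so that $t\partial_t-\beta$ is nilpotent on $\gr_V^\beta\sM$.
\end{notations}

We recall the properties of this filtration which will be used.

\begin{lemma}\label{saito}\
\begin{enumerate}
\item[i)] $\eta$ preserves $V^\beta E$, while $\xi$ maps it to $V^{\beta-1}E$ and $t$ maps it to $V^{\beta+1}E$. Moreover $h_*\omega_{Z/B}\subset V^{>-1}E$.
\item[ii)] $\xi:\gr_V^\beta E\to\gr_V^{\beta-1}E$ is injective for $\beta<0$, and $t:\gr_V^\beta E\to\gr_V^{\beta+1}E$ is injective for $\beta\geq-1$.
\item[iii)] For $\beta>-1$ the sheaf $V^\beta E$ is locally free, and $\gr_V^\beta E$ is locally free on $\Gamma^\circ$.
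\item[iv)] Let $w$ be a section of $V^\beta E$, with $\beta\geq-1$, near a compact set $K\subset\Gamma^\circ$. Then, for some $C$ and uniformly along $K$ as $t\to0$,
$$
|w|\leq|t|^\beta\big|\log|t|\big|^{C}.
$$
If the class of $tw$ in $\gr_V^{\beta+1}E$ has no zero on $K$, then also $|w|\geq|t|^\beta\big|\log|t|\big|^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts i) and ii) are the compatibility of $F$ and $V$ in \cite{Sai}, 3.2 and 5.1. For $\beta=-1$ one uses that $t:\gr_V^{-1}\sM\to\gr_V^0\sM$ is injective, by the condition on the support, and strict for $F$, since it underlies a morphism of mixed Hodge modules.

For $\beta>-1$ the sheaf $V^\beta\sM$ is the Deligne extension with residues in $[\beta,\beta+1)$. So iii) and iv) follow from the nilpotent orbit theorem and the norm estimates of \cite{Sch} and \cite{CKS}, the latter applied to $tw$.
\end{proof}

\section{Positivity along the parameter curve}

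Let $f:\sX\to B$ be a surjective morphism from a projective manifold, with connected general fibre of dimension $n$. Write $g:\sX\to T$ for the induced map, $X_\tau$ for its fibres and $\sX_y$ for $f^{-1}(T_y)$. We omit pullbacks of sheaves from $Y$ and $T$ in the notation.

A covering of $Y$ or of $T$ will be called {\it general} if its branch points avoid a suitable finite set. The pullback of $\sX$ is then again a manifold, and nothing changes locally over finitely many prescribed points.

We will use two results on a family $g$ over a curve. First, $g_*\omega^\nu_{\sX/T}$ is nef, and for $\nu>1$ it is ample as soon as its determinant is (\cite{V-Z1}, 2.4). Second, this determinant is ample for some $\nu>1$ if the general fibre has a good minimal model and the family is not birationally isotrivial \cite{Kaw}.

\begin{proposition}\label{positive}
Assume that the general fibre of $f$ has a good minimal model, and that $\sX_y\to T$ is not birationally isotrivial for uncountably many $y$. Let $\tau_0$ be a regular value of $g$ and let $x$ be an essential critical point of $X_{\tau_0}\to Y$. After general coverings of $Y$ and $T$ there are an invertible sheaf $\sA$ of positive degree on $T$, some $N>0$ and a section
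$$
\sigma\in H^0\big(\sX,(\omega_{\sX/T}\otimes\sA^{-1})^N\big)
\mbox{ \ with \ } \sigma(x)\neq0.
$$
\end{proposition}

\begin{proof}
Fix $p\in T$. By the results just quoted, for uncountably many $y$ some $\omega_{\sX_y/T}^a(-p)$ has a non-zero section. One value of $a$ works for infinitely many $y$, hence for the generic one. Therefore $\omega_{\sX/B}^a(-p)\otimes\sH$ has a non-zero section, for some invertible sheaf $\sH$ on $Y$.

Replace $Y$ by a general double covering with so many branch points that $g(Y)\geq2$ and that $\omega_Y^a\otimes\sH^{-1}$ is effective. Then $\omega_{\sX/T}^a(-p)$ has a non-zero section. For all multiples $\nu>1$ of $a$ the nef sheaf $g_*\omega^\nu_{\sX/T}$ thus contains an ample subsheaf. Its determinant is ample, so it is ample itself.

Choose $\nu$ such that $\omega^\nu_{X_{\tau_0}/Y}$ is generated at $x$ relative to $Y$. Its direct image on $Y$ is nef and $\deg\omega_Y^\nu\geq2g(Y)$. Hence the direct image of $\omega^\nu_{X_{\tau_0}}$ is globally generated, and some $\nu$-canonical form on $X_{\tau_0}$ is non-zero at $x$. By the invariance of plurigenera \cite{Siu} it comes from a local section of $g_*\omega^\nu_{\sX/T}$.

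For $\mu\gg0$ the sheaf $S^\mu(g_*\omega^\nu_{\sX/T})(-p)$ is globally generated. With $N=\mu\nu$ we obtain a section of $\omega^N_{\sX/T}(-p)$ which is non-zero at $x$. On a general cyclic covering of $T$ of degree $N$ the sheaf $\sO(p)$ becomes an $N$-th power $\sA^N$.
\end{proof}

\section{Cyclic coverings and critical points}

Let $\sigma\neq0$ be a rational section of $\omega_{\sX/B}^N$. Let $\gamma:Z\to\sX$ be a desingularization of the covering obtained by taking its $N$-th root, chosen to be \'etale outside the divisor of $\sigma$. We apply \S1 to $h=f\circ\gamma$. Wherever $\sigma$ is regular, the root gives a map
\begin{equation}\label{root}
\gamma^*\omega_{\sX/B}^{-1}\longrightarrow\sO_Z,
\end{equation}
and so a section $e$ of $h_*\omega_{Z/B}$. Up to a constant factor,
\begin{equation}\label{norm}
|e|^2(b)=\int_{f^{-1}(b)}|\sigma|^{2/N}.
\end{equation}
The next lemma is the construction of \cite{V-Z1}, \S3, and \cite{V-Z2}, \S4. Its point is that the vector fields need not be tangent to the discriminant of $h$.

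\begin{lemma}\label{vz}
Let $B'\subset B$ be a Zariski open set over which $\sigma$ is regular. Let $\Sigma\subset B'$ be a smooth divisor, such that $f$ is smooth over $B'-\Sigma$ and $(\sX,f^*\Sigma)$ is log canonical over the general points of $\Sigma$.

For all but finitely many $y$, and for all local sections $D_1,\dots,D_j$ of $T_B(-\log\Sigma)$, the restriction of $\theta(D_1)\cdots\theta(D_j)e$ to $T_y\cap B'$ has logarithmic growth at each point.
\end{lemma}

\begin{proof}
We may remove finitely many curves $T_y$ from $B'$. So we may assume that $h$ is smooth outside a divisor $\Sigma'\supset\Sigma$ which is \'etale over $Y$. We may also choose a blowing up $\mu:\tilde\sX\to\sX$ with centers over $\Sigma$, and a blowing up $\tilde Z\to Z$ with centers over $\Sigma'$ which maps to $\tilde\sX$, such that the reduced preimages $\Lambda\subset\tilde\sX$ of $\Sigma$ and $\Pi\subset\tilde Z$ of $\Sigma'$ are normal crossing divisors with all strata smooth over $\Sigma'$. Denote the maps to $B'$ by $\tilde f$ and $\tilde h$.

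Pulling back forms and applying (\ref{root}) gives
$$
\rho:F^{p,q}=R^q\tilde f_*\big(\Omega^p_{\tilde\sX/B}(\log\Lambda)\otimes\mu^*\omega_{\sX/B}^{-1}\big)
\longrightarrow R^q\tilde h_*\Omega^p_{\tilde Z/B}(\log\Pi).
$$
The same pullback is defined on absolute logarithmic forms, and it respects the filtration by forms from the base. Hence $\rho$ transforms the connecting map
$$
F^{p,q}\longrightarrow F^{p-1,q+1}\otimes\Omega^1_B(\log\Sigma)
$$
into $\theta$. The log canonical condition says that $\mu^*\omega_{\sX/B}$ is contained in $\Omega^n_{\tilde\sX/B}(\log\Lambda)=\omega_{\tilde\sX/B}(\Lambda-\tilde f^*\Sigma)$. This inclusion is a section of $F^{n,0}$, and $\rho$ maps it to $e$.

Thus all the sections in question lie in the image of $\rho$. On $T_y$, after semistable reduction, they become sections of the canonical extension. These have logarithmic growth by \cite{Sch}.
\end{proof}

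\begin{assumption}\label{ass}
Let $\tau_0$ be a regular value of $g$, let $b=(0,\tau_0)$ and let $K$ be the set of critical points of $f$ in $f^{-1}(b)$. We assume:
\begin{enumerate}
\item[a)] $\sigma$ is regular over a neighborhood of $b$, and $\sigma(x)\neq0$ for some $x\in K$.
\item[b)] Near $K$ there is a holomorphic vector field $\delta$ on $\sX$ with $\delta(t)=0$ and $\delta(\tau)=1$, for a local coordinate $\tau$ on $T$.
\end{enumerate}
\end{assumption}

Condition b) is the triviality required in \ref{main2}, b). The flow of $\delta$ preserves critical points and $f$ is proper, so \ref{ass} remains true if $\tau_0$ is moved a little. Hence we may assume that $b\in\Gamma^\circ$. We also shrink $T^\circ$ so that $\sigma$ is regular over a neighborhood of $\Gamma^\circ$.

\begin{proposition}\label{leading}
Under \ref{ass} there are $k\geq0$ and $\beta\in[-1,0)$ such that, along all of $\Gamma^\circ$,
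\begin{enumerate}
\item[i)] $\xi^je\in V^0E$ for $0\leq j<k$,
\item[ii)] $w=\xi^ke$ lies in $V^\beta E$ and its class in $\gr^\beta_VE$ is a non-zero section,
\item[iii)] $\eta w\in V^{>\beta}E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha=\xi\,dt+\eta\,d\tau$ and consider the Koszul complex
$$
C_Z=\big[\ \sO_Z[\xi,\eta]\stackrel{\alpha\wedge}{\longrightarrow}\Omega^1_Z[\xi,\eta]
\stackrel{\alpha\wedge}{\longrightarrow}\cdots\stackrel{\alpha\wedge}{\longrightarrow}\omega_Z[\xi,\eta]\ \big],
$$
with last term in degree zero. Define $C_\sX$ in the same way. We use analytic sheaves and trivialize $\omega_B$ by $dt\wedge d\tau$. Laumon's formula and the strictness of direct images give an $\sO_B[\xi,\eta]$-linear isomorphism
$$
R^0h_*C_Z\simeq\gr^F\sH^0h_+\sO_Z
$$
(\cite{Sai}, 2.3 and 5.3.1; see \cite{P-S}, \S2). Under it $e$ is represented by the form $\Omega=e\,dt\wedge d\tau$ in the last term.

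We first show that
\begin{equation}\label{nonzero}
\xi^me\neq0\mbox{ \ in \ }E_b\mbox{ \ for all \ }m\geq0.
\end{equation}
At $x$ the form $dt$ is a multiple of $d\tau$, and evaluating on $\delta$ shows that it is zero. Choose $x'\in\gamma^{-1}(x)$. Then $dt$ vanishes at $x'$, whereas $\Omega$ does not, since $\sigma(x)\neq0$. So evaluation at $x'$ and at $(\xi,\eta)=(1,0)$ kills the image of $\alpha\wedge$. It defines a map
$$
(R^0h_*C_Z)_b\longrightarrow\sH^0(C_Z)_{x'}\longrightarrow\omega_Z\otimes\C(x'),
$$
which sends each $\xi^me$ to $\Omega(x')\neq0$.

Next we show that
\begin{equation}\label{zero}
\eta\,\xi^me=0\mbox{ \ in \ }E_b\mbox{ \ for \ }m\gg0.
\end{equation}
Let $C=C_\sX\otimes\omega_{\sX/B}^{-1}$. By (\ref{root}) there is an $\sO_B[\xi,\eta]$-linear map $R^0f_*C\to R^0h_*C_Z$ whose image contains $e$. The localized complex $C[\xi^{-1}]$ is exact wherever $dt$ and $d\tau$ are independent. As $f$ is proper,
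$$
(R^0f_*C)_b[\xi^{-1}]={\mathbb H}^0\big(f^{-1}(b),C[\xi^{-1}]\big)={\mathbb H}^0\big(K,C[\xi^{-1}]\big),
$$
where the sheaves are restricted topologically. Near $K$ the contraction with $\delta$ satisfies
$$
\iota_\delta\circ(\alpha\wedge)+(\alpha\wedge)\circ\iota_\delta=\alpha(\delta)=\eta.
$$
So $\eta$ acts as zero on this module, which proves (\ref{zero}).

The section $\xi^{n+1}e$ vanishes outside $\Gamma$, but it is non-zero by (\ref{nonzero}). Hence it does not lie in the torsion free sheaf $V^0E$. Let $k$ be minimal such that $w=\xi^ke$ is not a section of $V^0E$ along all of $\Gamma^\circ$. By \ref{saito}, i), it is a section of $V^{-1}E$, which gives i) and ii).

The class of $\eta w$ in $(\gr_V^\beta E)_b$ is killed by a power of $\xi$, by (\ref{zero}). Since $\beta<0$, it is zero by \ref{saito}, ii). By \ref{saito}, ii) and iii), the sheaf $\gr_V^\beta E$ is torsion free on the connected curve $\Gamma^\circ$. So this class vanishes everywhere.
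\end{proof}

\begin{proposition}\label{degree}
Let $\Sigma\subset U\times T$ be a divisor, \'etale over $U$, such that $f$ is smooth over $(U\times T)-\Gamma-\Sigma$ and $(\sX,f^*\Sigma)$ is log canonical over the general points of $\Sigma$. Let $\sA$ be an invertible sheaf on $T$, and let $\sigma$ be a section of $(\omega_{\sX/T}\otimes\sA^{-1})^N$ for which \ref{ass} holds. Then $\deg\sA\leq0$.
\end{proposition}

\begin{proof}
Trivialize $\omega_U$ by $dt$. For a local generator $a$ of $\sA$ we obtain a local section $\sigma a^N$ of $\omega_{\sX/B}^N$. The covering $Z$ does not depend on $a$, and the root $e(a)$ is linear in $a$. Fix a hermitian metric on $\sA$. Its curvature form $\Theta=-\ddb\log|a|^2$ has integral $2\pi\deg\sA$.

We may assume that $\sA$ has a generator $a_0$ on $T^\circ$, and we apply \ref{leading} to $e(a_0)$. Let $Q\subset\Gamma$ be a finite set containing $\Gamma-\Gamma^\circ$, $\Sigma\cap\Gamma$ and the zeros of the class of $tw$. By \ref{saito}, iv), for each local section $w'$ of $V^{>\beta}E$,
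\begin{equation}\label{small}
|w'|/|w|\longrightarrow0\mbox{ \ for \ }t\to0,\mbox{ \ locally uniformly along }\Gamma-Q.
\end{equation}
This applies to $\eta w$. For $\psi_0=\log|w|^2-\log|a_0|^2$, the inequality (\ref{curv}) therefore gives on $T_y$
\begin{equation}\label{outside}
\ddb\psi_0\geq\Theta-o(1)\mbox{ \ for \ }y\to0,
\end{equation}
uniformly on compact subsets of $T-Q$.

Near $q\in Q$ choose coordinates $(t,z)$ centered at $q$, defined for $|z|<1$, with $\Sigma\subset\{z=0\}$. Let $D_q$ be the field $\partial/\partial t$ in these coordinates, and let $a_q$ generate $\sA$. Put
$$
w_q=\theta(D_q)^ke(a_q)\mbox{ \ \ and \ \ }\psi_q=\psi(w_q)-\log|a_q|^2,
$$
with $\psi(\ )$ as in \ref{subharm}. Both $D_q$ and $z\partial_z$ are tangent to $\Sigma$. So for small $y\neq0$, \ref{vz} and \ref{subharm} give on $T_y\cap\{|z|<1/2\}$
\begin{equation}\label{inside}
\ddb\psi_q\geq\Theta-(2n+2)\frac{i\,dz\wedge d\bar z}{|z|^2\ell^2}.
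\end{equation}

Fix a small $r>0$. Near the annulus $r/2\leq|z|\leq r$ in $\Gamma$, the field $D_q$ differs from the field $\partial_t$ of \ref{not} by a holomorphic multiple of $\partial_\tau$. By \ref{leading}, i),
$$
w_q-(a_q/a_0)w\in V^0E\subset V^{>\beta}E.
$$
By \ref{leading}, iii), the sections $\theta(z\partial_z)^jw_q$ lie in $V^{>\beta}E$ for $j\geq1$. Now (\ref{small}) shows that $\psi_q-\psi_0$ tends to zero uniformly on this annulus, for $y\to0$.

Let $\chi_q$ be a smooth function of $|z|$ with values in $[0,1]$, equal to one for $|z|\leq r/2$ and to zero for $|z|\geq r$. Put $\chi_0=1-\sum_q\chi_q$. Integration by parts gives
$$
\int_{T_y}\chi_0\,\ddb\psi_0+\sum_q\int_{T_y}\chi_q\,\ddb\psi_q
=\sum_q\int_{T_y}(\psi_q-\psi_0)\,\ddb\chi_q,
$$
and the right hand side tends to zero with $y$. Estimating the left hand side by (\ref{outside}) and (\ref{inside}), we find
$$
2\pi\deg\sA\leq(2n+2)\cdot\#Q\int_{|z|<r}\frac{i\,dz\wedge d\bar z}{|z|^2\ell^2}
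=\frac{(2n+2)\cdot\#Q\cdot\pi}{|\log r|}.
$$
The set $Q$ does not depend on $r$, and we let $r$ tend to zero.
\end{proof}

\section{Deformations of the singular fibre}

In \ref{main1} a deformation is only given over $Y_0$. To apply \S3 we must extend it across the chosen fibre. For families of curves such an extension theorem is due to A.J. de Jong and F. Oort \cite{J-O}.

Stable varieties of given dimension and volume form a proper Deligne-Mumford stack \cite{Kol2}, with a projective coarse moduli scheme $\bar M$. For a stable family $f'$ over a projective curve and for $N$ sufficiently divisible, $\det f'_*\omega^{[N]}$ has non-negative degree, and degree zero only if the map to $\bar M$ is constant (\cite{Kol1}, \cite{Fuj}).

\begin{lemma}\label{extend}
Let $T_0\subset T$ be open, and consider a smooth family of canonically polarized manifolds over $(U-\{0\})\times T_0$. Assume that the member over $\tau_0\in T_0$ extends to a stable family over $U$. Then the whole family extends, compatibly, to a stable family over a neighborhood of $b=(0,\tau_0)$.
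\end{lemma}

\begin{proof}
We first show that the rational map from $B$ to $\bar M$ is defined at $b$. Since $B$ is normal, it suffices that the closure of its graph has a finite fibre over $b$. This may be checked after a ramified covering of $Y$. So we may assume that the family has a smooth projective model $f:\sX\to B$ which is semistable over the general point of $\Gamma$.

Choose a generically finite morphism $\pi:B_1\to B$ from a smooth projective surface, over which the pullback extends to a stable family $f'$. For $N$ sufficiently divisible, consider the locally free sheaves
$$
\sW=(f_*\omega_{\sX/B}^N)^{\vee\vee}\mbox{ \ \ and \ \ }\sW'=f'_*\omega^{[N]}.
$$
Over a punctured neighborhood of $b$ one has $\pi^*\sW=\sW'$.

Let $\sigma\neq0$ be a section of $\sW$ near $b$, and let $e$ be its root. By semistability, the integral (\ref{norm}) is $O(|\log|t||^n)$ at the general points of $\Gamma$. By \ref{saito}, iv), this forces $e\in V^0E$, hence $\eta^je\in V^0E$ for all $j$. Let $z$ be a coordinate on $T$ centered at $\tau_0$. On a small circle $|z|=r$ in $T_y$ we get $\psi(e)\leq C\log|\log|t(y)||$.

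By \ref{vz}, with $\Sigma=\emptyset$, and \ref{subharm} the maximum principle applies to the disk bounded by this circle. Thus near $b$, and outside the discriminant of $h$,
\begin{equation}\label{polylog}
\int_{f^{-1}(t,z)}|\sigma|^{2/N}\leq\big|\log|t|\cdot\log|z|\big|^{C'}.
\end{equation}
Suppose $\pi^*\sigma$, as a section of $\sW'$, had a pole along a curve in $\pi^{-1}(b)$. Its leading coefficient would be non-zero at a smooth point of a fibre of $f'$, since these fibres are reduced. The integral would then grow like a negative power of the equation of this curve, contradicting (\ref{polylog}).

So $\pi^*\sW\subset\sW'$ near $\pi^{-1}(b)$, and there $\det\sW'=\pi^*(\det\sW)(R)$ for an effective divisor $R$ supported in $\pi^{-1}(b)$. Since $\det\sW'$ is nef, $R^2\geq0$. The intersection form on the contracted curves is negative definite, hence $R=0$. Thus $\det\sW'$ has degree zero on each curve in $\pi^{-1}(b)$, and the image of $\pi^{-1}(b)$ in $\bar M$ is finite, as required.

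Near the image of $b$ the stack is \'etale locally a quotient $[W/G]$, with $G$ finite. On the complement of $\Gamma$ in a small bidisk around $b$, the family is given by an \'etale $G$-covering with an equivariant map to $W$. The covering is trivial over $\tau=\tau_0$, since this member extends. Hence it is trivial. The resulting map to $W$ extends across $\Gamma$, because $W\to W/G$ is finite.

The same argument works over the henselization at $b$. The extension is unique, as the stack is separated, so it descends to a Zariski neighborhood and restricts to the given one over $\tau_0$.
\end{proof}

\begin{lemma}\label{simple}
Assume that for all $\tau$ in a disk of regular values of $g$, the critical points of $X_\tau\to Y$ over $0$ are simple. Then \ref{ass}, b), holds for some $\tau_0$ in this disk.
\end{lemma}

\begin{proof}
On a smaller disk the critical points over $0$ form disjoint sections, along which the Milnor numbers are constant. Near one of them write $t=\varphi(x,\tau)$, with coordinates $x$ centered along the section. Let $m$ be larger than the Milnor number.

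Only finitely many simple types can occur. After shrinking the disk again, the $m$-jets of $\varphi(\ ,\tau)$ lie in one orbit of the algebraic group of $m$-jets of coordinate changes. The tangent space of this orbit is contained in the image of the Jacobian ideal, and the Jacobian ideal contains the $m$-th power of the maximal ideal (see \cite{AGV}).

So $\partial_\tau\varphi$ vanishes in each fibre of $\sO/(\partial_{x_0}\varphi,\dots,\partial_{x_n}\varphi)$. This module is free of finite rank over the disk, hence $\partial_\tau\varphi=\sum c_i\partial_{x_i}\varphi$. Take $\delta=\partial_\tau-\sum c_i\partial_{x_i}$.
\end{proof}

\section{The proofs of \ref{main1}, \ref{cor}, \ref{main2} and \ref{main3}}

\noindent{\it Proof of} \ref{main2}.
Put $s=0$ and let $\tau_0$ correspond to the given member. Compactify $T_0$ to $T$ and $\sX$ to a projective manifold over $B$. After a covering of $T$, \'etale over $\tau_0$, and a modification over $T-T_0$, the morphism $g$ is semistable \cite{KKMS}. For $U$ small, the divisor $\Sigma=U\times(T-T_0)$ is then as required in \ref{degree}.

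If the conclusion fails, \ref{positive} gives $\sA$ of positive degree and a section $\sigma$ which is non-zero at the essential critical point. The general coverings used there preserve the properties of $\Sigma$ and \ref{ass}, b). This contradicts \ref{degree}.\qed\\

\noindent{\it Proof of} \ref{main1}.
Any two points of a connected scheme of finite type are joined by a chain of curves. So it suffices to consider a deformation over a smooth connected curve $T_0$, with $f_0$ as the member over $\tau_0$. Put $s=0$.

Simple singularities of dimension $n\geq2$ are canonical, hence $f^{-1}(0)$ is stable. By \ref{extend} the deformation extends to a flat family near $(0,\tau_0)$, with $X$ as its member over $\tau_0$. There the total space is smooth over $T_0$, and its canonical sheaf is relatively ample. Choose a smooth projective model $\sX\to B$ which leaves this part and the original deformation unchanged.

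For $\tau$ near $\tau_0$, the function $t$ on $X_\tau$ has critical points near those of $f$, by conservation of the Milnor number. They lie over $0$, since the family is smooth over $Y_0\times T_0$. All critical points over $(0,\tau)$ are essential, and they are simple, since simple singularities deform only to simple ones. By \ref{simple}, after moving $\tau_0$ and shrinking $T_0$, we can apply \ref{main2}. Birational canonically polarized manifolds are isomorphic. Hence the map from $Y_0\times T_0$ to $\bar M$ does not depend on the second factor, and by continuity this holds for the original $T_0$.

The scheme of isomorphisms between the deformation and $X_0\times T_0$ is therefore finite, unramified and surjective over $Y_0\times T_0$. Its dominant components, with the reduced structure, are \'etale since the base is normal. They form a torsor under the pullback of the finite \'etale group scheme given by the dominant components of ${\rm Aut}(X_0/Y_0)$. The restrictions of this torsor to the curves $Y_0\times\{\tau\}$ are all isomorphic, because $T_0$ is connected. The members of the deformation are the corresponding twists of $X_0$, so they are all isomorphic. Thus $f_0$ is rigid.

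By \cite{K-L}, Theorem 1.6, the smooth families of canonically polarized manifolds over $Y_0$ with given Hilbert polynomial form finitely many deformation types. A type containing a rigid family consists of one isomorphism class.\qed\\

\noindent{\it Proof of} \ref{cor}.
If $(Y,S)$ is defined over $\bar\Q$, then $f_0$ is a member of a family parametrized by a variety over $\bar\Q$. By rigidity it is isomorphic to the member at any $\bar\Q$-point. For the second statement, \ref{main1} shows that the map from the parameter space to the moduli space of pairs $(Y,S)$ has finite fibres.\qed\\

\noindent{\it Proof of} \ref{main3}.
Suppose that $\Delta$ has at most nodes along a component $\Delta_1$, and let $\iota:T\to\Delta_1$ be the normalization. Two general points of $\P^2$ lie on a general translate of $\Delta_1$ under ${\rm PGL}_3$. Hence the restriction of $f$ to a very general translate is not birationally isotrivial.

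Choose a very general $3\times3$ matrix $M$. Take $Y=\P^1$ with coordinate $t$, and on a small Zariski neighborhood $U$ of $0$ define
$$
\phi:U\times T\longrightarrow\P^2,\qquad\phi(t,\tau)=(1+tM)\,\iota(\tau).
$$
If $G$ is a reduced equation of $\Delta$, then $G\circ\phi=t\cdot G_1$, with
$$
G_1(0,\tau)=dG_{\iota(\tau)}\big(M\iota(\tau)\big).
$$
For varying $M$ these sections have no common zero over the smooth points of $\Delta$, and a common zero of order exactly one at each point over a node. By Bertini's theorem $G_1(0,\ )$ has simple zeros. So, for $U$ small, $\Sigma=\{G_1=0\}$ is \'etale over $U$, and $\phi^*\Delta=\Gamma+\Sigma$ is reduced.

For general $t$ the curve $(1+tM)\Delta_1$ avoids any given finite set. Thus, after shrinking $U$, the pullback of $f$ is smooth outside $\Gamma+\Sigma$. Over the general points of $\Gamma+\Sigma$ its total space is smooth and its fibres have simple singularities. Let $\sX\to B$ be a smooth projective model which is unchanged there and over the smooth locus.

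The fibres over the general points of $\Sigma$ are canonical, so $\Sigma$ is as required in \ref{degree}. Over a general point of $\Gamma$ there are critical points, they are essential, and \ref{simple} provides \ref{ass}, b). Since $\sX_y\to T$ is not birationally isotrivial for very general $y$, \ref{positive} contradicts \ref{degree}.\qed

\begin{remarks}\label{examples}
a) Following \cite{V-Z3}, consider for $d\geq n+3$ the hypersurfaces
$$
x_0^d-d\,t\,x_0x_1^{d-1}+(d-1)x_1^d+G(x_2,\dots,x_{n+1})=0
$$
in $\P^{n+1}$, where $G$ is a non-singular form of degree $d$. The singular fibres lie over $t=\infty$ and $t^d=1$, for every $G$, so these families are not rigid. Over $t^d=1$ the total space is smooth and there is a single critical point, of type $u^2+G$. Hence isolated singularities are not enough in \ref{main1}. In accordance with \ref{main2}, the moduli of $G$ reappear in the singularity.

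b) Let $W_1\to Y$ and $W_2\to T$ be smooth non-isotrivial families of curves, the second with a section $p$. Let $C\subset W_1$ be a smooth curve, simply ramified over $Y$. Let $X_\tau$ be the blowing up of $W_1\times W_{2,\tau}$ along $C\times\{p(\tau)\}$. The singular fibres of $X_\tau\to Y$ have only ordinary double points and lie over a fixed set, yet the fibres vary birationally with $\tau$. The critical points lie on the exceptional divisor and are not essential.
\end{remarks}

\end{document}
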